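\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\ord}{{\mathcal O}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\bfe}{{\mathbf e}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\cin}{\chi_{\rm in}}
\newcommand{\cout}{\chi_{\rm out}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ai}{Ai}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
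\newenvironment{pf}{\noindent{\bf Proof:}\quad}{\hfill$\Box$\medskip}

\begin{document}

\title[Resonances near the lowest point of a crossing]
{Molecular predissociation resonances near the lowest point of an energy-level crossing: \\ several dimensions and the inverted regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a two-by-two semiclassical system of Schr\"odinger operators in dimension $n\ge2$, with analytic potentials, near the lowest energy at which a bonding level crosses a dissociative one. We prove an asymptotic formula for the sum of the resonance widths in an energy window. It is uniform from the Airy regime at the crossing energy to the regime of exponentially small widths below it, and it needs no hypothesis on the classical motion in the well. It covers elliptic and vector-field interactions. It also covers the inverted case, where the Agmon distance vanishes and tunnelling takes place in phase space.
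\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the life-time of a predissociating molecule with several nuclear degrees of freedom, at energies close to the lowest one at which two electronic levels cross. The model is the usual $2\times2$ Born-Oppenheimer system \cite{Kl}, in which $h^2$ is the inverse of the nuclear mass.

In dimension one the problem is well understood. Fujii\'e, Martinez and Watanabe computed the widths at the crossing energy in terms of Airy functions. They are of order $h^{5/3}$ for an elliptic interaction \cite{FMW1}, and of order $h^{7/3}$ for the vector-field interaction that the Born-Oppenheimer reduction produces \cite{FMW2}. Energies below the crossing are treated in \cite{As}, and energies above it in \cite{FMW3,AFH}. These works rely on ordinary differential equations.

In higher dimension the levels cross along a hypersurface. At its lowest point the two gradients are parallel, and there are two cases.

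If the gradients are opposite, a barrier separates the well from the sea below the crossing energy. Grigis and Martinez \cite{GM1} found the width of the lowest resonance. For an excited resonance, Martinez and Sordoni \cite{MS} showed that the exponential rate is given by the Agmon distance, assuming a spectral gap and a lower bound on the resonant state.

If the gradients point the same way, the well lies inside the sea and the Agmon distance is zero. Chemists call this the inverted regime. Only the energy shells in phase space are disjoint. For disjoint shells, exponential upper bounds go back to \cite{Ma1,Na}, and sharp results are known in dimension one \cite{Ba} and for the lowest resonances of a model with a linear potential \cite{GM2}.

We know of no asymptotic formula for the widths of excited resonances at or below the crossing energy when $n\ge2$. In the inverted case, we know of no determination even of the exponential rate.

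An individual width depends on an excited eigenfunction of the well, which is out of reach in general. We show that the \emph{sum} of the widths in a window obeys an explicit law. One formula covers both geometries and both interactions, from the Airy regime down to a fixed distance below the crossing. Its relative error tends to zero as $h\to0$ and the energy approaches that of the crossing. At a fixed energy slightly below the crossing, it gives the exact exponential rate and the exact power of $h$.

The law was predicted in chemical physics. In the Airy regime it is the rate formula of non-adiabatic transition state theory \cite{LL,Ha}. Below, its exponent is the action of the golden-rule instanton \cite{RBT,HR}. Those derivations start from Fermi's golden rule, which we do not assume. The idea that averaged widths are classical quantities appears in \cite{CW}.

The proof follows the solution through a complex point where the two energy shells meet, as in the Landau-Dykhne method for adiabatic transitions \cite{JKP}. We do this with the exponentially weighted FBI estimates of Sj\"ostrand and Martinez \cite{Sj,Ma2}. The main step is the construction of one weight for which both channels are dissipative and no exponential factor is lost.

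\section{Assumptions and results}

On $L^2(\R^n)\oplus L^2(\R^n)$, $n\ge2$, we consider
$$
P=\begin{pmatrix}P_1&hW\\ hW^*&P_2\end{pmatrix},\qquad P_j=-h^2\Delta+V_j(x),\qquad W=r_0(x)+ir_1(x)\cdot hD_x,
$$
and we write $p_j=\xi^2+V_j$. We make the following assumptions.

\medskip
{\bf (A1)} $V_1$, $V_2$, $r_0$ and the components of $r_1$ are real on $\R^n$, and extend to bounded holomorphic functions on $\{|\im x|<\delta_0\lan\re x\ran\}$. At infinity in this domain, $V_1$ has a positive limit and $V_2$ a negative one.

\medskip
{\bf (A2)} The energy $0$ is non-trapping for $p_2$.

\medskip
{\bf (A3)} One has $\{V_1=V_2\le0\}=\{0\}$ and $V_1(0)=0$. The vectors $\nabla V_1(0)$, $\nabla V_2(0)$ are non-zero and distinct. The restriction of $V_1$ to $\mathcal C:=\{V_1=V_2\}$ has a non-degenerate minimum at $0$.

\medskip
{\bf (A4)} Either $r_0(0)\ne0$ (\emph{elliptic case}), or $r_0\equiv0$ and $r_1(0)$ is transversal to $\mathcal C$ (\emph{vector-field case}).

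\medskip
By (A3), we can choose orthonormal coordinates $x=(x_1,x')$ in which $\nabla V_j(0)=(\tau_j,0)$ and $\tau_2>0$. We set
$$
\tau^{-1}:=\tau_1^{-1}-\tau_2^{-1},\qquad r_1(0)=:(r_\perp,r_\parallel)\in\R\times\R^{n-1}.
$$
The inverted case is $\tau_1>0$. With $e=(1,0,\dots,0)$ and $c>0$ small, an example of it is
$$
V_1=c\big(\exp(-1)-\exp(-|x+e|^2)\big),\qquad V_2=\exp(-|x-e|^2)-\exp(-1).
$$

Let $\mathcal H$ be the Hessian of $V_1|_{\mathcal C}$ at $0$ in the coordinates $x'$, and
$$
Q(x',\xi'):=\xi'^2+\tfrac12\mathcal Hx'\cdot x'.
$$
The frequencies $\omega_1,\dots,\omega_{n-1}$ of this oscillator are the square roots of the eigenvalues of $2\mathcal H$.

The resonances are the eigenvalues of the operator $P_\theta$ obtained from $P$ by a complex distortion at infinity (see \cite{SZ,DZ} and Section \ref{sred}). They are counted with multiplicity, and the width of a resonance $z$ is $\Gamma(z):=-2\im z$. We fix $C_0>0$, and sums over $z$ always run over the resonances with $\im z\ge-C_0h$.

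We now define the action. For $E$ small and $x$ near $0$ with $V_j(x)\ge E$, let $\phi_j(x,E)$ be the distance from $x$ to $\{V_j=E\}$ in the metric $(V_j-E)dx^2$. The geodesics are the solutions of $\ddot x=2\nabla V_j$ that start at rest from $\{V_j=E\}$. They are even in time and their action is odd. Hence $\phi_j/(V_j-E)^{3/2}$ is analytic, with value $2/(3|\tau_j|)$ at $(0,0)$. For $E<0$, we set
\be\label{defS}
S(E):=\min_{x\in\mathcal C,\ x\text{ near }0}\big|(\sgn\tau_1)\phi_1(x,E)-\phi_2(x,E)\big|.
\ee
The two distances are added when there is a barrier, and subtracted in the inverted case.

On $\mathcal C$, the power $2/3$ of the function in \eqref{defS} is the product of $V_1-E$ and a positive analytic function. So the minimum is non-degenerate, it is attained at a point $x_c(E)=\ord(E)$, and
$$
S(E)=\tfrac23\zeta(E)^{3/2},\qquad \zeta(E)=-|\tau|^{-2/3}E+\ord(E^2),
$$
where $\zeta$ is analytic in a full neighborhood of $0$. With $\hh:=(|\tau|h)^{1/3}$, we define
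\be\label{defN}
\N(E):=\frac{4\pi^2\hh^{2n}}{|\tau_1\tau_2|\,h^{n-1}\omega_1\cdots\omega_{n-1}}
\int_0^\infty \mathcal I\big(t,\,t+h^{-2/3}\zeta(E)\big)\frac{t^{n-2}}{(n-2)!}\,dt,
\ee
$$
\mathcal I(t,Z):=\begin{cases}r_0(0)^2\ai(Z)^2&\text{(elliptic case),}\\[2pt]
\hh^2\Big(r_\perp^2\ai'(Z)^2+\dfrac{|r_\parallel|^2\,t}{2(n-1)}\ai(Z)^2\Big)&\text{(vector-field case).}\end{cases}
$$
Finally, $T_*\in(0,\infty]$ denotes the period of the trajectory of $p_1$ through $(0,0)$, with $T_*=\infty$ if it is not periodic.

For comparison, we first recall the one-dimensional result in our notation.

\begin{theorem}[\cite{FMW2}]\label{th1}
Let $n=1$, $r_0\equiv0$ and $\tau_1\tau_2<0$, under the assumptions of \cite{FMW2}. The resonance close to a Bohr-Sommerfeld level $\lambda h^{2/3}$, $\lambda=\ord(1)$, has the width
$$
\frac{2\pi^2r_1(0)^2}{\mathcal A'(0)}\,\frac{|\tau|^{1/3}}{|\tau_1-\tau_2|}\,\ai'\big(-|\tau|^{-2/3}\lambda\big)^2h^{7/3}+\ord(h^{8/3}),
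$$
where $\pi h/\mathcal A'(0)$ is the level spacing.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume (A1)-(A4). For every $\varepsilon>0$ there exist $\delta,h_0>0$ such that, for all $h<h_0$ and every interval $J\subset[-\delta,C_0h^{2/3}]$,
$$
\bigg|\sum_{\re z\in J}\frac{2\pi\,\Gamma(z)}{\N(\re z)}-|J|\,\bigg|\le\varepsilon|J|+\Big(\frac{2\pi}{T_*}+\varepsilon\Big)h.
$$
\end{theorem}

So the total width per unit energy is $\N(E)/2\pi$. For $n=1$, if the integral in \eqref{defN} is read as the value of $\mathcal I$ at $t=0$, then $\N/2\pi$ times the level spacing is the leading term of Theorem \ref{th1}.

The operator $P_1$ has of the order of $h^{-n}$ levels per unit energy. For $E=\ord(h^{2/3})$, the average width per level is therefore of order $h^{(3+2n)/3}$ in the elliptic case and $h^{(5+2n)/3}$ in the vector-field case. When $E\to0$ and $h^{-2/3}E\to-\infty$,
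$$
\N(E)\sim\frac{\pi h\,w_0^2}{|\tau_1-\tau_2|\sqrt{|E|}}\ \prod_{k=1}^{n-1}\frac{|\tau|}{2\omega_k\sqrt{|E|}}\ \ e^{-2S(E)/h},
$$
where $w_0^2$ equals $r_0(0)^2$ or $r_\perp^2|E|$, respectively.

\begin{corollary}\label{cor}
Let $b>\pi/T_*$, and fix $E<0$ sufficiently close to $0$. There is $C>0$ such that, for $h$ small,
$$
C^{-1}h^2e^{-2S(E)/h}\le\sum_{|\re z-E|\le bh}\Gamma(z)\le Ch^2e^{-2S(E)/h}.
$$
The largest width $\Gamma_{\max}$ in this window satisfies $h\ln\Gamma_{\max}\to-2S(E)$.
\end{corollary}

\section{Proof of Theorem \ref{main}}

We work along an arbitrary sequence $(E,h)\to(0,0)$ with $E\le C_0h^{2/3}$. The symbol $o(\cdot)$ refers to this sequence, and we pass to subsequences freely. We write $\N=\N(E)$. The goal is to prove that, for bounded $b\ge0$,
\be\label{goal}
\limsup\bigg|\frac{2\pi}{h\N}\sum_{|\re z-E|\le bh}\Gamma(z)-2b\,\bigg|\le\frac{2\pi}{T_*}.
\ee
We fix $L>10(1+C_0+\sup b)$ and set $\mathcal D:=\{|z-E|\le Lh\}$. Constants may depend on $L$.

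\subsection{Reduction to a matrix}\label{sred}

We use the distortion $x\mapsto x+i\theta F_0(|x|)x$. Here $F_0$ is non-decreasing, vanishes on $[0,R_0]$ and equals $1$ beyond $R_0+1$, with $R_0$ large and $\theta$ small. The non-trapping estimate reads
\be\label{nt}
\|(P_{2,\theta}-z)^{-1}\|_{L^2\to H^2_h}\le C_L/h\qquad(z\in\mathcal D);
\ee
see \cite[\S6.3]{DZ}. Its proof uses (A2) and three properties of the distorted symbol: it is elliptic at infinity, it does not vanish where $F_0>0$, and its imaginary part is non-positive near its zeros. These hold here because $|x||\nabla V_2|\to0$ in a smaller sector.

Let $L'\gg L+C_L$. Let $E_1,\dots,E_N$ be the eigenvalues of $P_1$ in $[E-L'h,E+L'h]$, so that $N=\ord(h^{-n})$. Put $A_0:={\rm diag}(E_k)$, and let $\bfe:\C^N\to L^2$ be an isometry with $P_1\bfe=\bfe A_0$. Fix $\chi\in C_0^\infty(|x|<R_0;[0,1])$ equal to $1$ near $\{V_1\le0\}$. Then $(1-\chi)\bfe=\ord(e^{-c/h})$.

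\begin{proposition}\label{pred}
There are an $N\times N$ matrix $A(z)$ and a bounded family $u(z)=(u_1,u_2):\C^N\to H_h^2\oplus H_h^2$, both holomorphic in $z\in\mathcal D$, such that
\be\label{gru}
(P_\theta-z)u=\big(\chi\bfe\,(A(z)-z),\,0\big),\qquad \bfe^*\chi u_1={\rm Id}.
\ee
The resonances in $\mathcal D$ are the zeros of $\det(A(z)-z)$, and $\|(A(z)-z)^{-1}\|\le1/\im z$ for $\im z>0$. Moreover,
\be\label{small}
\|A(z)-A_0\|+\|(P_1-E-ih)(\chi u_1-\bfe)\|=o(h).
\ee
\end{proposition}

\begin{pf}
The operators $P_{1,\theta}$ and $P_1$ differ only where both are elliptic. By the spectral theorem, the Grushin problem
$$
(P_{1,\theta}-z)u_1=f+\chi\bfe c_-,\qquad\bfe^*\chi u_1=c
$$
is therefore well posed, with $\|u_1\|_{H^2_h}\le C\|c\|+C(L'h)^{-1}\|f\|$. We insert $f=-hW_\theta u_2$ and $u_2=-h(P_{2,\theta}-z)^{-1}W^*_\theta u_1$. By \eqref{nt}, the resulting Neumann series converges.

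So the Grushin problem for $P_\theta$ is well posed, which gives \eqref{gru} and the description of the resonances. For $\im z>0$, the matrix $(A(z)-z)^{-1}$ is the compression of $(P-z)^{-1}$ by $\chi\bfe$. This gives its bound.

The left side of \eqref{small} is $\ord(h)\|u_2\|_{H_h^1}+\ord(h^\infty)$, so it remains to show that $u_2=o(1)$. The shells $\Sigma_j:=p_j^{-1}(0)$ meet only at $0$. Let $a\in C_0^\infty(\R^{2n};[0,1])$ be supported in $\{|(x,\xi)|\le r\}$ and equal to $1$ near $0$. Since $(P_1-E)u_1=\ord(h)$ and $H_{p_1}(0)\ne0$, a positive commutator gives $\|a^wW^*u_1\|\le C\sqrt r+o(1)$.

Up to $\ord(h)$, the rest $(1-a^w)W^*u_1$ is microlocalized in a compact set where $p_2\neq0$. It is thus of the form $(P_{2,\theta}-z)\ord(1)+\ord(h)$. By \eqref{nt}, $\|u_2\|_{H^2_h}\le C\sqrt r+o(1)$, and $r$ is arbitrary.
\end{pf}

The object to be computed is
$$
B(z):=i\big(A(z)-A(\bar z)^*\big).
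$$
The solutions $u$ for different distortions are restrictions of one solution, holomorphic between the contours \cite[\S3]{SZ}. So $u$ is well defined and $\ord(1)$ on every real ball. From now on $u$ is cut off outside a very large ball. This produces only errors $\ord(e^{-c/h})$ below.

\subsection{The FBI transform}

For $\rho=(x,\xi)$, let
$$
\varphi_\rho(\cdot)=(\pi h)^{-n/4}e^{i(\cdot-x)\xi/h-(\cdot-x)^2/2h},\qquad Tu(\rho):=(2\pi h)^{-n/2}\lan u,\varphi_\rho\ran.
$$
The map $T$ is an isometry. For maps defined on $\C^N$, such as $\bfe$ and $u_j$, the value $Tu(\rho)$ is a row vector and $|\cdot|$ is its Euclidean norm.

For a real weight $\psi$ and a holomorphic symbol $a$, we set
$$
\rho_\psi:=(x-\p_x\psi-i\p_\xi\psi,\ \xi-\p_\xi\psi+i\p_x\psi),\qquad a_\psi:=a(\rho_\psi),
$$
$$
Z^\psi_a:=\tfrac12(\p_\xi a+i\p_xa)_\psi\cdot(\p_x+i\p_\xi).
$$
Then $2\re Z_a^0=H_a$ for real $a$, and Taylor's formula gives
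\be\label{var}
a_{\psi+\varphi}=a_\psi+2iZ_a^\psi\varphi+\ord(|\nabla\varphi|^2).
\ee

\begin{lemma}\label{lT}
Let $\mathsf A$ be one of $P_j-E$, $W$, $W^*$, with principal symbol $a$, and let $\rho$ vary in a compact set. There is $c>0$ with the following property. Let $h^{1/4}\le r\le c$, and let $\psi\in C^{1,1}$ satisfy $|\nabla\psi|\le cr$ and $|\psi''|\le c$. Put $v=e^{\psi/h}Tu$, $v'=e^{\psi/h}Tu'$ and
$$
v^\sharp(\rho):=|v(\rho)|+h^{-n}\!\int_{|\rho'-\rho|\le r}\!e^{-c|\rho-\rho'|^2/h}|v(\rho')|\,d\rho'+e^{(\psi(\rho)-cr^2)/h}\|u\|.
$$
Then
\be\label{T1}
|e^{\psi/h}T\mathsf Au-a_\psi v|\le Ch^{1/2}v^\sharp,
\ee
and, for every compactly supported Lipschitz function $\chi$,
\be\label{T2}
\int\chi\,(e^{\psi/h}T\mathsf Au)\,\overline{v'}=\int(\chi a_\psi+ihZ_a^\psi\chi)\,v\,\overline{v'}+\ord(h)\int|\chi|\,v^\sharp|v'|.
\ee
\end{lemma}

\begin{pf}
This is Sj\"ostrand's quantization-multiplication formula (\cite[\S4]{Sj}, \cite[\S1.4]{HiS}; see also \cite[\S3.5]{Ma2}). We recall the argument because we need the local form of the remainder.

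The function $U=e^{\xi^2/2h}Tu$ is holomorphic in $X=x-i\xi$. Put $\Phi=\xi^2/2-\psi$ and $\Xi=\frac2i\p_X\Phi$, so that $\rho_\psi=(X+i\Xi,\Xi)$. Up to the last term of $v^\sharp$, the operator $\mathsf A$ acts on $U$ by
$$
(2\pi h)^{-n}\iint e^{i(X-Y)\Theta/h}\big(a(X+i\Theta,\Theta)+\ord(h)\big)U(Y)\,dYd\Theta,
$$
on the contour $\Theta=\Xi(X)+iR\,\overline{(X-Y)}$, $|X-Y|\le r$, with $R$ a large constant. On this contour,
$$
|e^{i(X-Y)\Theta/h}|\,e^{(\Phi(Y)-\Phi(X))/h}\le e^{-c|X-Y|^2/h}.
$$
Expanding the symbol at $\Theta=\Xi(X)$ to order zero gives \eqref{T1}.

Expanding to order one adds the term $(\p_\xi a+i\p_xa)_\psi\cdot(hD_X-\Xi)U$ and leaves a remainder $\ord(h)v^\sharp$. Now
$$
e^{-2\Phi/h}\,\overline{U'}\,(hD_X-\Xi)U=hD_X\big(e^{-2\Phi/h}U\overline{U'}\big),
$$
and an integration by parts gives \eqref{T2}.
\end{pf}

Let $\Gamma^+$ be the forward trajectory of $p_2$ issued from $0\in\R^{2n}$.

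\begin{proposition}\label{pms}
On every compact set disjoint from $\Sigma_1\cup\Gamma^+$, one has $|T\bfe|+|Tu(z)|=\ord(e^{-c/h})$ for some $c>0$, uniformly for $z\in\mathcal D$.
\end{proposition}

\begin{pf}
The function $T\bfe$ is exponentially small outside any neighborhood of $\Sigma_1$, by analytic ellipticity \cite[Chapter 3]{Ma2}.

Next let $(x,\xi)$ be incoming, with $|x|$ large and $x\cdot\xi<0$. Move the integral defining $Tu(x,\xi)$ to a distorted contour on which $F_0=1$ near $x$. This gains a factor $e^{(\theta x\cdot\xi+\ord(\theta^2))/h}$. So, for $\theta$ small, $Tu$ is exponentially small on a neighborhood $\mathcal U$ of such a point.

Now let $\rho_0\notin\Sigma_1\cup\Gamma^+$. We choose $\psi$ with $\psi(\rho_0)>0$ and with $\{\psi\ge0\}$ compact and disjoint from $\Sigma_1$.

If $\rho_0\notin\Sigma_2$, we take for $\{\psi\ge0\}$ a small ball that misses $\Sigma_2$. If $\rho_0\in\Sigma_2$, its backward trajectory avoids $\Sigma_1$ and, by (A2), enters a set $\mathcal U$ as above. In flow-box coordinates $(t,y)$ centered at $\rho_0$, we then take $\psi=\epsilon(\epsilon-t)-|y|^2$ with $\epsilon$ small, and we let $\psi$ become negative inside $\mathcal U$.

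By \eqref{var}, for small fixed $\epsilon'>0$, both $(p_j-z)_{\epsilon'\psi}$ stay away from $0$ on $\{\psi\ge0\}\setminus\mathcal U$. Apply \eqref{T1} to \eqref{gru}. It shows that $e^{\epsilon'\psi/h}Tu$ is polynomially bounded in $L^2$, hence also pointwise. The claim follows near $\rho_0$.
\end{pf}

Let $\nu_\rho$ be the spectral measure of $P_1$ in the state $\varphi_\rho$, and put $\lambda=\lambda(\rho):=h^{-1/2}(p_1(\rho)-E)$.

\begin{lemma}\label{lW}
For $\rho$ near $0$,
\be\label{hus}
|T\bfe(\rho)|^2\le Ch^{\frac12-n}\lan\lambda\ran^{-2},\qquad |T(u_1-\bfe)(\rho)|^2=o(h^{\frac12-n})\lan\lambda\ran^{-2}.
\ee
Suppose that $|f(t)|\le C\lan t\ran^{-2}$ and that $\supp\hat f$ is a compact subset of $(-T_*,T_*)$. Then, as $\rho\to0$,
\be\label{weyl}
h^{-\frac12}\int f\Big(\frac{E'-E}h\Big)d\nu_\rho(E')=\frac{e^{-\lambda^2/\tau_1^2}}{\sqrt\pi\,|\tau_1|}\int f+o(1),
\ee
and the left side is $\ord(\lan\lambda\ran^{-2})$.
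\end{lemma}

\begin{pf}
Let $\varphi$ be a wave packet at $\rho$ with a Schwartz profile. For bounded $t$, the state $e^{-itP_1/h}\varphi$ is a wave packet at $\exp(tH_{p_1})\rho$, with second moments $\ord(h)$ \cite{CR}. On compact subsets of $(-T_*,T_*)$ we have $|\exp(tH_{p_1})\rho-\rho|\ge c|t|$. Hence
$$
|\lan e^{itP_1/h}\varphi,\varphi\ran|\le C\lan h^{-1/2}t\ran^{-2}.
$$
Linearizing $p_1$ at $\rho$, we also have, for fixed $t$,
$$
\lan e^{ih^{-1/2}t(P_1-E)}\varphi_\rho,\varphi_\rho\ran=e^{it\lambda-\tau_1^2t^2/4}+o(1).
$$
Fourier inversion gives \eqref{weyl}.

With a suitable $f\ge0$, the first bound shows that $\varphi$ has spectral mass $\ord(h^{1/2})$ in every interval of length $h$. We apply this to $\varphi_\rho$ and to $h^{-1/2}(P_1-p_1(\rho))\varphi_\rho$, and obtain
$$
\nu_\rho([E',E'+h])\le Ch^{1/2}\lan h^{-1/2}(E'-p_1(\rho))\ran^{-2}.
$$
Summing over such intervals gives the bound on the left side of \eqref{weyl} and the first estimate in \eqref{hus}. It also gives
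$$
\|(P_1-E+ih)^{-1}\varphi_\rho\|^2\le Ch^{-3/2}\lan\lambda\ran^{-2}.
$$
Together with \eqref{small}, this yields the second estimate.
\end{pf}

\subsection{Construction of the weight}

We set $q_j:=(p_j-E)/\tau_j$ and $s:=-\xi_1$. Near $0$ we have $H_{q_j}=\p_s+\ord(|\rho|)$. For some linear form $l$,
\be\label{k}
k:=q_1-q_2=\tau^{-1}\big(s^2+Q(x',\xi')-E\big)+x_1l(x)+\ord(|\rho|^3).
\ee
We use the parameters
$$
E_*:=\min(E,-h^{2/3}),\qquad\sigma:=\sqrt{-E_*},\qquad\varsigma:=\sigma\sgn\tau,\qquad\ell:=\sqrt{h/\sigma}.
$$
They satisfy $h^{1/2}\ll\ell\le\sigma\to0$ and $E-E_*=\ord(\ell^2)$. The transition will take place on the scale $\ell$.

We also let $\kappa\to0$ very slowly. We require that $\sigma=o(\kappa^m)$ for all $m$. We also require that each of the bounds $\ord(e^{-c/h})$ below, obtained with $c=c(\kappa)$ for fixed $\kappa$, hold with $c\ge\sigma^{1/2}$. A diagonal argument makes this possible. We work in the region $|\rho|=\ord(\kappa)$, and use Lemma \ref{lT} with $r=\kappa^4$.

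\medskip
\noindent\emph{The complex crossing point.}
Let $x_c=x_c(E_*)$. The two vectors $\sgn(\tau\tau_j)\nabla\phi_j(x_c,E_*)$ have the same length. They have the same component along $\mathcal C$, because $x_c$ is critical in \eqref{defS}, and both equal $(\varsigma,0)+\ord(\sigma^3)$. So they are equal, say to $\xi_c$. The point $\rho_c:=(x_c,i\xi_c)$ satisfies $p_1=p_2=E_*$.

Put $g_1:=q_1$ and $g_2:=q_2-M_0(\sgn\tau)q_2^2$, with a large constant $M_0$. By the description of the geodesics of $\phi_j$, the point $\rho_c$ is the image of a real point with $\xi=0$ under $\exp(-it_jH_{g_j})$, where $t_j=\varsigma+\ord(\sigma^3)$.

Let $\Psi_j(t,\rho)$ solve
$$
\p_t\Psi_j=\re\,(g_j)_{\Psi_j},\qquad\Psi_j|_{t=0}=0.
$$
Thus $\Psi_j=tg_j+\ord(t^2)$ in $C^\infty$. By Hamilton-Jacobi theory for the real symplectic form $-\im(d\xi\wedge dx)$, the set of points $\rho_{\Psi_j(t)}$ is locally the image of $\R^{2n}$ under $\exp(-itH_{g_j})$. This has two consequences.

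First, $(q_j)_{\Psi_j(t)}$ is real, and $\p_t\Psi_j$ is a smooth multiple of it.

Second, since $\rho\mapsto\rho_\psi$ preserves $x-i\xi$, the functions $\Psi_1(t_1)$ and $\Psi_2(t_2)$ have the same gradient at $\rho_*:=(x_c+\xi_c,0)$. The value $\Psi_j(t_j,\rho_*)$ is the sum of $t_jg_j(\rho_c)$, of $\im\int\xi\,dx=\sgn(\tau\tau_j)\phi_j(x_c,E_*)$ along the trajectory, and of a term that depends only on $\rho_c$. Therefore
\be\label{Sstar}
S_*:=\Psi_1(t_1,\rho_*)-\Psi_2(t_2,\rho_*)=S(E_*)+\frac{\sigma(E_*-E)}{|\tau|}+o(h).
\ee
We use the coordinates $(s,y)$ centered at $\rho_*$. Here $y=(y^\perp,y')$, where $y^\perp$ is the translate of $x_1$ and $y'$ that of $(x',\xi')$. We put $d:=|\rho-\rho_*|$.

\medskip
\noindent\emph{One weight for each channel.}
Take $\chi_b\in C_0^\infty((-3,3))$ equal to $1$ on $[-2,2]$, and set
$$
\psi_j(\rho):=\Psi_j\big(t_j\chi_b(s/\kappa),\rho\big).
$$
Let $\lambda_j$ be the real function $(q_j)_{\Psi_j(t)}$ evaluated at $t=t_j\chi_b(s/\kappa)$. The extra term in $\nabla\psi_j$ that comes from $\chi_b$ is a multiple of $\lambda_j$. Hence
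\be\label{real}
m_j\,(q_j)_{\psi_j}=\lambda_j\in\R,
\ee
where $m_j=1+o(1)$ in $C^\infty$, and $m_j=1$ unless $2\kappa\le|s|\le3\kappa$.

The real vector field $\X_j:=2\re(m_jZ_{q_j}^{\psi_j})$ equals $H_{q_j}+o(\kappa^m)$ for all $m$. In particular $\X_j=\p_s+o(1)$. It is tangent to $\{\lambda_j=0\}$. Indeed, with the notation of the proof of Lemma \ref{lT}, differentiating \eqref{real} on that set gives $\p_{\bar X}\lambda_j=\frac2i\Phi''_{\bar XX}Z$, where $Z$ is the coefficient vector of $m_jZ_{q_j}^{\psi_j}$. So $\bar Z\cdot\p_{\bar X}\lambda_j$ is purely imaginary.

Let $(s_j,y_j)$ be the coordinates in which $\X_j=\p_{s_j}$ and which coincide with $(s,y)$ on $\{s=0\}$. Their Jacobian matrix with respect to $(s,y)$ is ${\rm Id}+o(1)$.

\medskip
\noindent\emph{Gluing the two weights.}
For a small constant $\nu>0$, we set
$$
\psi^-:=\psi_1-\nu\sigma e^{s_1}|y_1|^2,\qquad
\psi^+:=\psi_2+S_*+\nu\sigma e^{-s_2}|y_2|^2-\sigma(s_2-6\kappa)_+^2.
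$$
The difference $D:=\psi^--\psi^+$ vanishes to second order at $\rho_*$. By \eqref{k}, for $|s|\le2\kappa$,
\be\label{D}
D=\frac{\sigma}{|\tau|}\big(s^2+\varrho(y)^2\big)+o(\sigma d^2),
\ee
and this expansion may be differentiated twice. Here $\varrho^2$ is a fixed quadratic form. It is positive definite if $M_0$ is large and $\nu$ is small.

Put $\alpha_1:=\varrho+s$ and $\alpha_2:=\varrho-s$. Let $\beta=0$ for $s\le-\varrho$ and $\beta=1$ for $s\ge\varrho$. In between, let
$$
\beta=\frac{\alpha_1^2}{2(s^2+\varrho^2)},\qquad\text{so that}\qquad1-\beta=\frac{\alpha_2^2}{2(s^2+\varrho^2)}.
$$
On $\{\varrho\le3\kappa/2,\ |s|\le8\kappa\}$, our weight is
$$
\psi:=(1-\beta)\psi^-+\beta\psi^+.
$$
It is $\ord(\sigma)$, and it is $o(1)$ in $C^{1,1}$.

Let $\mathcal K$ be the union of $\Sigma_1\cap\{-6\kappa\le s\le3\kappa/2,\ \varrho\le\kappa\}$ and of the initial arc of $\Gamma^+$ up to $s=7\kappa$. Let $\chi_0$ be a cut-off equal to $1$ within distance $\kappa^3$ of $\mathcal K$, and supported within distance $2\kappa^3$. Let $\cin$ be a positive non-decreasing smooth function of $t=(s+4\kappa)/\ell$, equal to $e^t$ for $t\le-1$ and to $1$ for $t\ge0$.

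\begin{proposition}\label{pw}
On $\supp\chi_0$, for $j=1,2$,
\be\label{diss}
|(q_j)_\psi|^2-\im\big(m_j(q_j)_\psi\big)\ge c\,\sigma(\alpha_j)_+.
\ee
Within distance $\kappa^4$ of $\supp\nabla\chi_0$, one has $\cin\, e^{2\psi/h}(|T\bfe|^2+|Tu|^2)=\ord(h^\infty)$.
\end{proposition}

\begin{pf}
Let first $j=1$ and $s\le2\kappa$. Then $\psi=\psi_1-\varphi$ with $\varphi=\nu\sigma e^{s_1}|y_1|^2+\beta D$. By \eqref{var} and \eqref{real},
$$
-\im\big(m_1(q_1)_\psi\big)=\X_1\varphi+\ord(|\nabla\varphi|^2).
$$
For $|s|\le\varrho$, \eqref{D} gives $\beta D=\sigma\alpha_1^2\,g/(2|\tau|)$ with $g=1+o(1)$ and $\nabla g=o(1/d)$. For $s\ge\varrho$, it gives $\p_sD=2\sigma s/|\tau|+o(\sigma s)$. In both cases $\X_1(\beta D)\ge c\sigma(\alpha_1)_+$ and $|\nabla(\beta D)|\le C\sigma(\alpha_1)_+$. Hence
$$
\X_1\varphi\ge c\sigma\big(|y_1|^2+(\alpha_1)_+\big)\gg|\nabla\varphi|^2,
$$
and \eqref{diss} follows.

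The case $j=2$, $s\ge-2\kappa$ is the same, with
$$
\psi=\psi_2+S_*-\varphi,\qquad\varphi=-\nu\sigma e^{-s_2}|y_2|^2+\sigma(s_2-6\kappa)_+^2-(1-\beta)D.
$$

In the two remaining cases, the point lies within $\ord(\kappa^3)$ of the other shell, and $|s|\ge2\kappa$. Then $|q_j|\ge c\kappa^2$ by \eqref{k}. So $|(q_j)_\psi|^2$ dominates the other terms of \eqref{diss}, which are $\ord(\sigma/\kappa)$.

Now take a point within $\kappa^4$ of $\supp\nabla\chi_0$. If its distance to $\Sigma_1\cup\Gamma^+$ is at least $\kappa^3/4$, we use Proposition \ref{pms} and $\psi=\ord(\sigma)$. Otherwise it lies within $\ord(\kappa^3)$ of one of the following ends of $\mathcal K$.
\begin{itemize}
\item On $\Sigma_1$, with $\varrho=\kappa$ or $s=3\kappa/2$. There $\psi_1=\ord(\sigma\kappa^3)$, so $\psi\le-c\sigma\kappa^2$.
\item On $\Gamma^+$, with $s=7\kappa$. There $y_2=\ord(\kappa^3)$ and $S_*=\ord(\sigma^3)$, so again $\psi\le-c\sigma\kappa^2$.
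\item On $\Sigma_1$, with $s=-6\kappa$. There $\psi\le0$ and $\cin=\ord(h^\infty)$.
\end{itemize}
Since $\sigma\kappa^2/h\ge h^{-1/2}$, the claim follows.
\end{pf}

\subsection{The a priori estimate}

Let $\bar w=1$ in the elliptic case and $\bar w=\sigma$ in the vector-field case. We set
$$
\eta:=\ell\bar w,\qquad \F:=(\ell^2/h)^{n-1},\qquad\hat\alpha_j:=\alpha_j/\ell,\qquad\hat d:=\lan d/\ell\ran.
$$
Here $\eta$ is the size of the transition amplitude once the exponential factor is removed, and $\F$ is the size of the incoming flux.

With $M_1$ large and $\varepsilon_0$ small, we define
$$
\gamma(t):=\lan t_+\ran^3\exp\Big(-M_1\int_0^t\lan t'\ran^{-3/2}dt'\Big),\qquad
R_j:=\frac1\kappa+\frac{(\hat\alpha_j)_++\lan\hat\alpha_j\ran^{-3/2}}{\ell},
$$
$$
\chi_1:=\chi_0\cin e^{-s/\kappa}\gamma(\hat\alpha_1),\qquad
\chi_2:=\varepsilon_0\eta^{-2}\chi_0\cin e^{-s/\kappa}/\gamma(\hat\alpha_2).
$$
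We let $v_1:=e^{\psi/h}(Tu_1,T\bfe)$, a row vector of length $2N$, and $v_2:=e^{\psi/h}Tu_2$.

\begin{proposition}\label{pap}
Uniformly for $z\in\mathcal D$,
$$
\sum_{j=1,2}\int\chi_jR_j\,(v_j^\sharp)^2\,d\rho\le C\F.
$$
\end{proposition}

\begin{pf}
Apart from the factor $\chi_0$, the functions $\chi_jR_j$ have logarithmic derivatives $\ord(1/\ell)=o(h^{-1/2})$. By Proposition \ref{pw}, it follows that
$$
\int\chi_jR_j(v_j^\sharp)^2\le C\int\chi_jR_j|v_j|^2+\ord(h^\infty).
$$
The same proposition lets us ignore all derivatives of $\chi_0$.

Let $f_j$ be defined like $v_j$, with $\tau_j^{-1}(P_j-E)$ applied before $T$. In the vector-field case, the symbol of $W^*$ at $\rho_\psi$ is $\ord(\sigma+d)$, and $h^{1/2}\le\ell\le\sigma$. So \eqref{gru} and \eqref{T1} give, in both cases,
\be\label{f}
|f_1|\le Ch(v_1^\sharp+v_2^\sharp),\qquad|f_2|\le Ch\big(v_2^\sharp+\bar w\hat d\,v_1^\sharp\big).
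\ee
For real $\chi$, take the imaginary part of \eqref{T2} with the multiplier $m_j\chi$. This gives
\be\label{en}
\int\Big(\X_j^\psi\chi+\frac2h\chi\im\big(m_j(q_j)_\psi\big)\Big)|v_j|^2=\ord(1)\int|\chi|\Big(v_j^\sharp+\frac{|f_j|}h\Big)|v_j|,
\ee
where $\X_j^\psi:=2\re(m_jZ^\psi_{q_j})=\p_s+o(1)$. By \eqref{T1}, we also have
$$
h^{-1}|(q_j)_\psi v_j|^2\le C(v_j^\sharp)^2+Ch^{-1}|f_j|^2.
$$

We take $\chi=\chi_j$ and combine these two relations with \eqref{diss}. Note that $\sigma(\alpha_j)_+/h=(\hat\alpha_j)_+/\ell$, and that $\X_j^\psi\hat\alpha_j=\pm\ell^{-1}(1+o(1))$, with the sign $+$ for $j=1$ and $-$ for $j=2$. For $M_1$ large, we obtain
\be\label{ineq}
c\int\chi_jR_j|v_j|^2\le C\int\chi_j\Big((v_j^\sharp)^2+\frac{|f_j||v_j|}h+\frac{|f_j|^2}h+\frac{|\nabla\cin|}{\cin}|v_j|^2\Big).
\ee

The terms that involve only $v_j^\sharp$ are absorbed on the left, since $R_j\ge1/\kappa$.

The last term is supported in $\{s\le-4\kappa\}$. For $j=2$ it is absorbed, because $R_2\gg1/\ell$ there. For $j=1$ we have $\psi\le-c\sigma|y_1|^2$ there, and \eqref{hus} bounds the term by $C\F$.

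It remains to treat the coupling terms. The larger of $\hat\alpha_1,\hat\alpha_2$ equals $(\varrho+|s|)/\ell$, and the other is no larger in absolute value. Hence
$$
\prod_j\gamma(\hat\alpha_j)\,\ell R_j\ge c\,\hat d^{\,4-3/2}.
$$
Since $\hat\alpha_j=\ord(\kappa/\ell)$, we also have $\ell\gamma(\hat\alpha_j)=o(R_j)$. With $\eta\le\ell$, these two facts give
\be\label{cross}
\chi_2\bar w\hat d\le C\sqrt{\varepsilon_0}\,\hat d^{-1/4}\sqrt{\chi_1R_1\chi_2R_2},\qquad\chi_1=o(1)\sqrt{\chi_1R_1\chi_2R_2}.
\ee
For $\varepsilon_0$ small, the coupling parts of $|f_j||v_j|/h$ are thus absorbed in the sum of the two inequalities \eqref{ineq}. So are those of $|f_j|^2/h$, by squaring \eqref{cross} and using $hR_j=o(1)$.
\end{pf}

\subsection{The transition at the crossing point}

Let $w(s,y')=r_0(0)$ in the elliptic case, and $w(s,y')=i(r_\perp s-r_\parallel\cdot\xi')$ in the vector-field case. With $\mu:=|\tau|^{2/3}\zeta(E)$, we set
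$$
\mathcal P(y'):=\frac1{|\tau_1\tau_2|}\bigg|\int_{\R-i\varsigma}\exp\Big(-\frac i{\tau h}\Big(\frac{s^3}3+\big(Q(y')+\mu\big)s\Big)\Big)w(s,y')\,ds\bigg|^2.
$$
The integral is an Airy function of $Z=\hh^{-2}Q+h^{-2/3}\zeta(E)$. In the two cases, $\mathcal P$ equals $4\pi^2\hh^2/|\tau_1\tau_2|$ times
$$
r_0(0)^2\ai(Z)^2\qquad\text{or}\qquad\hh^2r_\perp^2\ai'(Z)^2+(r_\parallel\cdot\xi')^2\ai(Z)^2.
$$
Integrating over the level sets of $Q$, we find
\be\label{NP}
\N=(2\pi h)^{1-n}\int_{\R^{2n-2}}\mathcal P(y')\,dy'.
\ee

We may assume that $\ell/\sigma\to\vartheta\in[0,1]$ and $(E_*-E)/\ell^2\to\hat e$. Define
$$
\hat k(s,y'):=-\frac{2is}{|\tau|}+\frac\vartheta\tau\big(s^2+Q(y')+\hat e\big),
$$
$$
\hat w:=r_0(0)\qquad\text{or}\qquad\hat w:=r_\perp\sgn\tau+i\vartheta(r_\perp s-r_\parallel\cdot\xi'),
$$
$$
\mathfrak a(y'):=\frac{e^{-Q(y')/|\tau|}}{\tau_2}\bigg|\int_\R e^{-i\int_0^s\hat k}\,\hat w\,ds\bigg|.
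$$
Rescale the integral defining $\mathcal P$ by $\ell$. When $E<-h^{2/3}$, first move the contour to the depth $\sqrt\mu=\sigma(1+o(1))$. By \eqref{Sstar},
\be\label{Pa}
\mathcal P(\ell y')=\frac{\tau_2}{|\tau_1|}\,\eta^2e^{-2S_*/h}\big(\mathfrak a(y')^2+o(1)e^{-c|y'|^2}\big).
\ee
The function $\mathfrak a$ does not vanish identically. For $\vartheta=0$ it is a Gaussian, non-zero by (A4), and for $\vartheta>0$ it is given by the Airy expressions above. Consequently,
\be\label{Nsize}
\N\asymp\eta^2\F e^{-2S_*/h},\qquad\N(E')=(1+o(1))\N\quad\text{if }E'-E=\ord(h).
\ee

Finally, we introduce the non-negative matrix
$$
B_0:=h|\tau_1|\int\mathcal P(y_1')\,\chi_0\,\p_s\cin\ (T\bfe)^*(T\bfe)\,d\rho.
$$
By \eqref{hus}, $\tr B_0\le Ch\N$.

\begin{proposition}\label{pB}
Uniformly for $|z-E|\le Lh/2$, one has $\|B(z)-B_0\|_{\rm tr}=o(h\N)$.
\end{proposition}

\begin{pf}
\emph{Step 1: $B$ is an outgoing flux.}
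Choose $\cout\in C_0^\infty(\R^{2n})$ equal to $1$ near $\Sigma_1$ and vanishing near $\Gamma^+$ beyond $s=5\kappa$. Within distance $\kappa^3$ of the initial arc of $\Gamma^+$, let it be a fixed function of $s/\kappa$ that decreases from $1$ to $0$ between $s=4\kappa$ and $s=5\kappa$.

Put $K:=T^*\cout T$. Then $K\bfe=\bfe+\ord(e^{-c/h})$, and \eqref{gru} gives
$$
B(z)=i\,u(\bar z)^*[K,P]\,u(z)+\ord(e^{-c/h}).
$$
We have $[K,P]=T^*[\cout,TPT^*]T$. By analyticity, the kernels of $TPT^*$ and $TT^*$ are exponentially small off the diagonal. So only the values of $Tu$ near $\supp\nabla\cout$ matter.

By Proposition \ref{pms}, we may then replace $u$ by $T^*\tilde\chi Tu$. Here $\tilde\chi$ equals $1$ near the arc $4\kappa\le s\le5\kappa$ of $\Gamma^+$, and is supported within distance $\kappa^3$ of it. By symbolic calculus, for some $m$,
$$
i[K,P]=-hT^*{\rm diag}(H_{p_j}\cout)\,T+\ord(h^2\kappa^{-m}).
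$$

On $\supp\tilde\chi$ we have $\psi\ge S_*+c\sigma|y_2|^2$. On that set, Proposition \ref{pap} gives
$$
\int|v_2|^2\le C\kappa\eta^2\F,\qquad\int|v_1|^2\le C\ell^5\kappa^{-4}\F=o(\kappa\eta^2\F).
$$
By the Cauchy-Schwarz inequality and \eqref{Nsize}, it follows that $\|B(z)\|_{\rm tr}\le Ch\N$ on $\mathcal D$.

Now let $z\in\mathcal D$ be real, and let $M$ be an $N\times N$ matrix with $\|M\|\le1$. Both may vary along the sequence. The same bounds give
\be\label{flux}
\tr(M^*B(z)M)=h\tau_2\int\tilde\chi\,(-\X_2\cout)\,|Tu_2M|^2\,d\rho+o(h\N).
\ee
The part $|y_2|\ge R\ell$ of the integral contributes $\ord(e^{-cR^2})h\N$.

\medskip
\emph{Step 2: the limit equations.}
Put $U_1:=e^{\psi_1/h}Tu_1M$ and $U_2:=\eta^{-1}e^{\psi_1/h}Tu_2M$. Let $\mu_{jk}$ be the image of the measure $(\ell\F)^{-1}U_jU_k^*\,d\rho$ under the scaling $\rho\mapsto(s,y)/\ell$.

Where $d=\ord(\ell)$, we have $\psi_1-\psi=\ord(h)$ and $\nabla(\psi_1-\psi)=o(h^{1/2})$. So Proposition \ref{pap} controls $U_j$ and the remainders of Lemma \ref{lT} for the weight $\psi_1$. In particular the $\mu_{jk}$ are locally bounded, and we pass to vague limits. These limits grow at most polynomially as $s\to-\infty$ with $y$ bounded.

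Next, we expand at $\rho_c$. There
$$
k=(E_*-E)/\tau,\qquad dk=-2i\sigma|\tau|^{-1}ds+\ord(\sigma^2),
$$
and $\rho_{\psi_1}-\rho_c=\rho-\rho_*+\ord(\sigma d)$. By \eqref{k}, $(\ell/h)k_{\psi_1}$ converges locally uniformly in the scaled variables. The limit has imaginary part $-2s/|\tau|$ and equals $\hat k$ on $\{y^\perp=0\}$; we still call it $\hat k$. Likewise, the symbol of $W^*$ at $\rho_{\psi_1}$, divided by $\bar w$, converges to $\hat w$.

Apply \eqref{T2} to the equation for $U_j$, tested against $U_k$, with a test function of $(s,y)/\ell$. Subtract the conjugate identity with $j$ and $k$ exchanged. Here $(q_1)_{\psi_1}$ is real, $(q_2)_{\psi_1}=(q_1)_{\psi_1}-k_{\psi_1}$, and $Z_{q_j}+\overline{Z_{q_k}}=\p_s+o(1)$. The remainders, the source in \eqref{gru} and the term $Wu_2$ are of relative size $\ord(\ell+h^{1/2}/\sigma)=o(1)$. In the limit,
$$
\p_s\mu_{11}=0,\qquad\p_s\mu_{21}=i\hat k\mu_{21}-\frac{i\hat w}{\tau_2}\mu_{11},
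$$
$$
\p_s\mu_{22}=-2(\im\hat k)\mu_{22}+\frac2{\tau_2}\im(\hat w\,\overline{\mu_{21}}).
$$
The non-zero solutions of the last two homogeneous equations grow at least like $e^{s^2/|\tau|}$ as $s\to-\infty$. Hence, for some measure $\mu_0(dy)$,
$$
\mu_{11}=ds\otimes\mu_0,\qquad\mu_{22}=|g|^2\mu_{11},\qquad g(s,y):=-\frac i{\tau_2}\int_{-\infty}^se^{i\int_t^s\hat k}\,\hat w(t,y)\,dt.
$$

\medskip
\emph{Step 3: the incoming side.}
Let $\phi\in C_0^\infty(\R^{2n-1})$. Let $\chi_+$ be a smooth step function, equal to $0$ on $\R_-$ and to $1$ on $[1,\infty)$. We use \eqref{en} for $u_1M$, with the weight $\psi_1$ and
$$
\chi=\chi_0\,\cin\,\phi(y_1/\ell)\,\chi_+(-s/\ell).
$$
On $\supp\chi$ the weights $\psi_1$ and $\psi$ compare as in Step 2. The imaginary part in \eqref{en} vanishes by \eqref{real}, and $\X_1\phi(y_1/\ell)=0$. The right side is $o(\F)$, by \eqref{f} and Proposition \ref{pap}.

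On $\supp\nabla\cin$ we have $\psi_1=0$, and by \eqref{hus} we may replace $u_1$ by $\bfe$. Thus
\be\label{in}
\int\phi\,d\mu_0=\lim\F^{-1}\int\phi(y_1/\ell)\,\chi_0\,\p_s\cin\,|T\bfe M|^2\,d\rho.
\ee
The set $\{\lambda_1=0\}$ is invariant under $\X_1$, and $\lambda_1(\rho_*)=\ord(\ell^2)$. So on this set $y_1^\perp=o(\ell)$ whenever $y_1'=\ord(\ell)$.

By \eqref{hus}, the integrand in \eqref{in} is concentrated at distance $\ord(h^{1/2})$ from that set, and has bounded density in $y_1'/\ell$. Therefore $\mu_0$ is carried by $\{y^\perp=0\}$, and \eqref{in} extends to $\phi=\mathfrak a(y')^2$. By \eqref{Pa},
\be\label{B0}
\tr(M^*B_0M)=h\tau_2\eta^2\F e^{-2S_*/h}\Big(\int\mathfrak a^2d\mu_0+o(1)\Big).
\ee

\medskip
\emph{Step 4: the outgoing side.}
We now use \eqref{en} for $u_2M$, with the weight $\psi_2+S_*$ and
$$
\chi=\phi(y_2/\ell)\,\chi_+(s/\ell-R)\,\cout,
$$
where $R$ is large. On $\supp\chi$, this weight differs from $\psi$ by $\ord(h)$, the gradients differ by $o(h^{1/2})$, and $\chi_2\asymp\eta^{-2}$.

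Again the imaginary part vanishes and $\X_2\phi(y_2/\ell)=0$. By \eqref{f}, \eqref{cross} and Proposition \ref{pap}, the right side of \eqref{en} is $\ord(\kappa+R^{-1/4})\eta^2\F$.

In the scaled variables, $(\psi_1-\psi_2-S_*)/h$ converges to $(s^2+Q)/|\tau|$ on $\{y^\perp=0\}$. So, up to $\ord(R^{-1/4})+o(1)$,
$$
\frac{e^{2S_*/h}}{\eta^2\F}\int\phi(y_2/\ell)\,\tilde\chi\,(-\X_2\cout)|Tu_2M|^2
=\int\phi\,\chi_+'(s-R)\,e^{-2(s^2+Q)/|\tau|}\,d\mu_{22}.
$$
As $s\to+\infty$, one has $e^{-(s^2+Q)/|\tau|}|g|\to\mathfrak a$. We let $R\to\infty$, and then $\phi\uparrow1$, using the remark after \eqref{flux}. Comparing with \eqref{B0}, we get
$$
\tr\big(M^*(B(z)-B_0)M\big)=o(h\N).
$$

For real $z$, the matrix $B(z)-B_0$ is Hermitian. Taking for $M$ its positive and negative spectral projections proves the claim on the real diameter of $\mathcal D$. Since $B(z)-B_0$ is holomorphic and $\ord(h\N)$ in trace norm on $\mathcal D$, the two-constants theorem gives the claim for $|z-E|\le Lh/2$.
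\end{pf}

\subsection{Summation of the widths}

\begin{proposition}\label{psum}
For $f\in C_0^\infty((-L/8,L/8))$,
$$
\sum_z\Gamma(z)f\Big(\frac{\re z-E}h\Big)=\tr\Big[B_0f\Big(\frac{A_0-E}h\Big)\Big]+o(h\N).
$$
\end{proposition}

\begin{pf}
By \eqref{small}, the resonances in $\mathcal D$ satisfy $\im z=o(h)$, and $\|B(z)\|=o(h)$. Consider
$$
\delta(z):=\frac{\det(A(\bar z)^*-z)}{\det(A(z)-z)}=\det\big(1+iB(z)(A(z)-z)^{-1}\big)
$$
on the closed half-disc $\{|z-E|\le Lh/2,\ \im z\ge0\}$. This function is holomorphic and has modulus $1$ on the real axis. Its zeros are the conjugates $\bar z_j$ of the non-real resonances.

Put $G:=\ln|\delta|$. By Propositions \ref{pred} and \ref{pB}, $G\le Ch\N/\im z$. Moreover, for every fixed $c>0$ and $\im z\ge ch$,
\be\label{G0}
G=G_0+o(\N),\qquad G_0(z):=-\sum_k(B_0)_{kk}\frac{\im z}{|E_k-z|^2}.
\ee

To control $G$ near the real axis, we apply the Poisson-Jensen formula at $z=E+iLh/4$, where $G\ge-C\N$. The harmonic measure of the arc has a density that vanishes linearly at the two corners. So the boundary integral of $G_+$ is $\ord(\N)$. Hence so are the boundary integral of $|G|$ and the sum of the Green functions of the zeros.

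It follows that $\sum\Gamma(z_j)\le Ch\N$, where the sum runs over $|z_j-E|\le Lh/3$. It also follows that, for $|z-E|\le Lh/4$,
$$
|G(z)|\le C\N+\sum\ln\Big|\frac{z-z_j}{z-\bar z_j}\Big|,
$$
with the same range of summation. The integral of the $j$-th term over a horizontal line is at most $\pi\Gamma(z_j)$. Thus $\int|G|\,d\re z\le Ch\N$ on every horizontal segment of the smaller half-disc. The same bound holds for $G_0$.

Let $\varphi(z)=(\im z)\,f((\re z-E)/h)\,\chi(\im z/h)$, where $\chi\in C_0^\infty((-1,1))$ equals $1$ near $0$. Then $\Delta\varphi=\ord(1/h)$. By \eqref{G0} and the bounds just obtained, $\iint(G-G_0)\Delta\varphi=o(h\N)$. Green's formula on the upper half-plane gives
$$
\iint G\,\Delta\varphi=\pi\sum_z\Gamma(z)f\Big(\frac{\re z-E}h\Big),\qquad
\iint G_0\,\Delta\varphi=\pi\sum_k(B_0)_{kk}f\Big(\frac{E_k-E}h\Big).
$$
This proves the proposition.
\end{pf}

\noindent{\bf End of the proof of Theorem \ref{main}:}\quad
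For $f$ as in Proposition \ref{psum}, the definition of $B_0$ gives
\be\label{trB}
\tr\Big[B_0f\Big(\frac{A_0-E}h\Big)\Big]
=\frac{h|\tau_1|}{(2\pi h)^n}\int\mathcal P(y_1')\,\chi_0\,\p_s\cin\int f\Big(\frac{E'-E}h\Big)d\nu_\rho(E')\,d\rho.
\ee
The right side is monotone in $f$, and makes sense for every $f$ as in Lemma \ref{lW}. For such an $f$, we use the variables $(s,p_1,y_1')$, whose Jacobian is $|\tau_1|(1+o(1))$. By \eqref{weyl}, \eqref{NP} and dominated convergence, the right side of \eqref{trB} equals
$$
\frac{h\N}{2\pi}\Big(\int f+o(1)\Big).
$$

Let $T<T_*$. The indicator function of a bounded interval $I$ has a majorant and a minorant $f_\pm=\ord(\lan t\ran^{-2})$ with $\supp\hat f_\pm\subset[-T,T]$ and $\int f_\pm=|I|\pm2\pi/T$. These are the Beurling-Selberg functions \cite{Va}.

We squeeze the indicator of $[-b,b]$ between two functions in $C_0^\infty$, and apply Proposition \ref{psum} to them. In \eqref{trB}, we bound these two functions by the $f_\pm$ of slightly larger and slightly smaller intervals. Since $\Gamma(z)\ge0$, letting $T\to T_*$ gives \eqref{goal}.

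The sequence was arbitrary. So \eqref{goal} and \eqref{Nsize} prove the theorem for intervals of length at most $L_1h$, for any fixed $L_1$. A longer interval can be cut into pieces of length between $L_1h/2$ and $L_1h$. The total error is then at most $2(2\pi/T_*+1)|J|/L_1$, which is less than $\varepsilon|J|$ for $L_1$ large.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Corollary \ref{cor}:}\quad
For fixed $E<0$, the asymptotics of $\ai$ give $\N(E')\asymp he^{-2S(E)/h}$ when $|E'-E|\le bh$. The two-sided bound then follows from Theorem \ref{main} with $\varepsilon$ small, since $2b>2\pi/T_*$.

Except for \eqref{small}, Proposition \ref{pred} holds for fixed small $E$, with $A(z)-E=\ord(h)$. Jensen's formula for $\det(A(z)-z)$ shows that the window contains $\ord(N)=\ord(h^{-n})$ resonances. So the largest width and the sum of the widths differ by at most a power of $h$.
\hfill$\Box$

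\end{document}
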